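\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The threshold for uniqueness in a Kelvin-Voigt model]{The sharp growth threshold for uniqueness in a viscoelastic Kelvin-Voigt model}
\author{Claude}
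\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Kelvin-Voigt system with a semiconvex stored energy of growth $p\ge2$ whose Hessian has growth $p-2$. In three dimensions, weak solutions of finite energy are unique and conserve energy for $p\le 6$, the critical exponent included. For every $p>6$ we construct a smooth, uniformly convex stored energy and initial data, with deformation gradient in $H^1$, that give rise to two distinct weak solutions. No external force is used. In two dimensions, uniqueness and global regularity hold for every $p$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the equation
\begin{equation}\label{eq:wave}
\partial_{tt}y-\dive S(\nabla y)-\Delta\partial_ty=0,\qquad S=DW,
\end{equation}
which governs a viscoelastic body of Kelvin-Voigt type with stored energy $W$. The motion is $y:(0,T)\times\T^d\to\R^d$, where $\T^d=\R^d/\mathbb Z^d$ and $d=2,3$. In terms of $v=\partial_ty$ and $F=\nabla y$, the problem reads
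\begin{equation}\label{eq:main}
\partial_tv-\Delta v=\dive S(F),\qquad \partial_tF=\nabla v,\qquad (v,F)|_{t=0}=(v_0,F_0),\quad F_0=\nabla y_0 .
\end{equation}
Smooth solutions obey
\begin{equation}\label{eq:energy}
E(t)+\int_0^t\|\nabla v\|_2^2\,dt'=E(0),\qquad E=\int\tfrac12|v|^2+W(F)\,dx .
\end{equation}
We take $W$ of growth $p\geq2$ and semiconvex, which covers the multi-well energies satisfying the Andrews-Ball condition \cite{AB}. We assume that $|D^2W(F)|\lesssim1+|F|^s$. The natural value is $s=p-2$.

Global weak solutions exist for all $p$ by the work of Friesecke and Dolzmann \cite{FD}; see also \cite{Ry} for globally Lipschitz stresses. Koumatos, Lattanzio, Spirito and Tzavaras \cite{KLST} constructed solutions with $F\in L^\infty(0,T;H^1)$. In that class they proved uniqueness for $d=2$, when $s<2$, or when $s<p$ and a stronger monotonicity condition holds. They obtained \eqref{eq:energy} for $d=2$, and for $d=3$ with $p\le4$. They also proved global regularity for $d=2$ when $p\le5$, or $p\le6$ under the stronger condition. Later developments and a survey can be found in \cite{AST,Tz}.

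The closest three-dimensional result is due to Kalantarov and Zelik \cite{KZ}. They treat the scalar equation under two-sided bounds on the Hessian, and they point out that convex vectorial energies can be handled likewise. In our notation, they prove uniqueness of energy solutions for $p<6$, and at $p=6$ they prove well-posedness for strong solutions. In two dimensions, Engler \cite{En} proved global regularity for scalar isotropic energies of any polynomial growth.

We determine the exact range of uniqueness. For $s=p-2$, weak solutions are unique for all admissible energies and all data of finite energy if and only if
\[
d=2,\qquad\text{or}\qquad d=3\ \text{ and }\ p\le6 .
\]
For $d=3$, general $s$ and $F_0\in H^1$, the corresponding condition is $s\le4$. Both numbers come from scaling. The stiffness $|F|^s$ competes with viscosity at every length scale when $|F|\sim|x|^{-2/s}$, and this profile lies in $H^1(\T^3)$ exactly when $s>4$. We also remove the restrictions on $p$ from the two-dimensional regularity theorem of \cite{KLST}.

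Below the threshold, our uniqueness proof is an adaptation of the one in \cite{KZ}. At $p=6$ a new ingredient is needed: we show that no weak solution concentrates elastic energy on small parabolic cylinders. A parabolic Fefferman-Phong inequality then closes the estimate.

Above the threshold, we let the first two components of $y$ follow a nearly self-similar flow. Their gradient serves as a clock, which triggers short pulses of stress in the third component at times $4^{-j}$. Each pulse has the sign of the strain left by the earlier ones. This is what allows the pulses to be generated by a convex energy that is even in $\nabla y^3$. Thus $y^3$ can leave zero with either sign. The use of scale-invariant data is in the spirit of Jia and \v Sver\'ak \cite{JS}, though no spectral analysis is needed here. Fitting the energy to a given singular map is an idea from elliptic counterexamples such as \cite{SY,MS}.

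\subsection*{Organization of the paper}
Section \ref{sec2} contains the hypotheses and the statements, and Section \ref{sec3} collects four lemmas. Uniqueness and conservation of energy are proved in Section \ref{sec4}. The counterexample occupies Section \ref{sec5}, and Section \ref{sec6} treats regularity in two dimensions.

\section{Assumptions on the stored energy and main results}\label{sec2}

\subsection{Hypotheses on the stored energy}
Let $p\ge2$. As in \cite{KLST}, we assume that, for some positive constants $c,C,K$:
\begin{itemize}
\item[(A1)] $W\in C^2(\R^{d\times d})$;
\item[(A2)] $W(F)\ge c(|F|^p-1)$;
\item[(A3)] $|W(F)|\le C(1+|F|^p)$ and $|S(F)|\le C(1+|F|^{p-1})$;
\item[(A4)] $(S(F_1)-S(F_2)):(F_1-F_2)\ge-K|F_1-F_2|^2$.
\end{itemize}
The growth of the Hessian is measured by the condition
\begin{equation}\label{H}\tag{H$_s$}
|D^2W(F)|\le C(1+|F|^s).
\end{equation}
Integrating \eqref{H} twice and comparing with (A2) shows that $s\ge p-2$. By (A4), the function $\tilde W=W+\frac K2|F|^2$ is convex. Hence $\tilde S=D\tilde W$ satisfies
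\begin{equation}\label{eq:coerc}
\tilde S(F):F\ge\tilde W(F)-\tilde W(0)\ge c|F|^p-C .
\end{equation}

\subsection{Main results}

\begin{definition}
Let $v_0\in L^2(\T^d)$ and $F_0=\nabla y_0\in L^p(\T^d)$. A weak solution is a pair $(v,F)=(\partial_ty,\nabla y)$ with
\[
v\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1),\qquad F\in L^\infty(0,T;L^p),
\]
which satisfies \eqref{eq:main}, with its initial conditions, in the sense of distributions.
\end{definition}

No energy inequality is required. We always use the representative with $v\in C_w([0,T];L^2)$ and $F\in C([0,T];L^2)\cap C_w([0,T];L^p)$, and we set $y(t)=y_0+\int_0^tv$. By mollification, any $\varphi\in L^\infty(0,T;W^{1,p})$ with $\partial_t\varphi\in L^2(0,T;L^2)$ may be used as a test function.

We rely on the following existence result \cite[Theorem 2.3]{KLST}. Under (A1)--(A4), for all such data and all $T$, there is a weak solution with
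\begin{equation}\label{eq:ineq}
E(t)+\int_0^t\|\nabla v\|_2^2\,dt'\le E(0)\qquad\text{for a.e. }t.
\end{equation}

Our first theorem concerns data of finite energy.

\begin{theorem}\label{teo:uni}
Assume (A1)--(A4) and \eqref{H}, where either $s<2p/d$ or $(d,p,s)=(3,6,4)$. For every $v_0\in L^2$ and $F_0=\nabla y_0\in L^p$ there is exactly one weak solution. It belongs to $C([0,T];L^2\times L^p)$ and satisfies \eqref{eq:energy} for every $t\in[0,T]$.
\end{theorem}

If $F_0\in H^1$, the condition on $s$ no longer involves $p$.

\begin{theorem}\label{teo:uniH1}
Assume (A1)--(A4) and \eqref{H}, with $s$ arbitrary if $d=2$ and $s\le4$ if $d=3$. For every $v_0\in L^2$ and $F_0=\nabla y_0\in H^1\cap L^p$ there is exactly one weak solution, and $F\in L^\infty(0,T;H^1)$.
\end{theorem}

The next theorem shows that the bound $s\le4$ is optimal, for every $p\le6$, and that uniqueness fails for every $p>6$.

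\begin{theorem}\label{teo:non}
Let $d=3$, $p\ge2$, $s>4$ and $s\ge p-2$. There exist $W\in C^\infty(\R^{3\times3})$ satisfying (A1)--(A4) and
\begin{equation}\label{eq:twosided}
c(1+|F|)^{p-2}\,\mathbb I\le D^2W(F)\le C(1+|F|)^s\,\mathbb I,
\end{equation}
and data $v_0\in L^2$, $F_0=\nabla y_0\in H^1\cap L^p$, with the following property. For every $T>0$ there are two distinct weak solutions on $[0,T]$. Both satisfy \eqref{eq:ineq} and
\begin{equation}\label{eq:class}
F\in L^\infty(0,T;H^1),\qquad \nabla|F|^{p/2}\in L^2(0,T;L^2).
\end{equation}
On some interval $[0,T_0]$, both are continuous in $L^2\times(H^1\cap L^p)$ and satisfy \eqref{eq:energy}.
\end{theorem}

The lower bound in \eqref{eq:twosided} implies the stronger monotonicity condition (A4$'$) of \cite{KLST}, and \eqref{eq:class} is the uniqueness class of \cite[Theorem 2.8]{KLST}. Taking $s=p-2$ in Theorems \ref{teo:uni} and \ref{teo:non} gives the following.

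\begin{corollary}
Let $p\ge2$. Weak solutions are unique, for all data and all $W$ satisfying (A1)--(A4) and $|D^2W(F)|\le C(1+|F|^{p-2})$, if and only if $d=2$ or $p\le6$.
\end{corollary}

The last theorem covers, in particular, $s=p-2$ for every $p\geq2$. It needs no growth condition on derivatives of order three or more.

\begin{theorem}\label{teo:reg}
Let $d=2$ and let $m\ge2$ be an integer. Suppose that $W\in C^{m+1}$ satisfies (A1)--(A4) and \eqref{H} with $s\le p-1$. If $v_0$ and $F_0=\nabla y_0$ belong to $H^m$, then the weak solution satisfies $v,F\in L^\infty(0,T;H^m)$ for every $T$.
\end{theorem}

\begin{remark}
The energy in Theorem \ref{teo:non} is built for the purpose, and its third derivatives grow faster than $|F|^{p-3}$. We do not decide uniqueness for a particular supercritical energy such as $|F|^p$. Nor do we address global regularity for $d=3$.
\end{remark}

\section{Some technical lemmas}\label{sec3}

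We write $\|\cdot\|_q$ for the norm of $L^q(\T^d)$ and $(\cdot,\cdot)$ for the product of $L^2(\T^d)$. The operator $\Q=\nabla\Delta^{-1}\dive$ acts row by row and is bounded on $L^q$ for $1<q<\infty$. Set
\begin{equation}\label{eq:L}
\cL G(t)=\int_0^t\big(I-e^{(t-t')\Delta}\big)\Q G(t')\,dt'
=-\int_0^t\!\!\int_0^{t-t'}\nabla\dive e^{r\Delta}G(t')\,dr\,dt' .
\end{equation}
By Duhamel's formula, the solution of $\partial_tv-\Delta v=\dive G$, $\partial_tF=\nabla v$ satisfies
\begin{equation}\label{eq:mild}
F(t)=F_0+\int_0^t\nabla e^{r\Delta}v_0\,dr-\cL G(t).
\end{equation}
Representations of this kind go back to \cite{Pego,Ry}.

Given two weak solutions $y_1,y_2$, we use the notation
\begin{equation}\label{eq:not}
u=y_1-y_2,\qquad w=\partial_tu,\qquad\sigma=\tilde S(F_1)-\tilde S(F_2),\qquad a=1+|F_1|^s+|F_2|^s .
\end{equation}
Thus $\partial_tw-\Delta w=\dive(\sigma-K\nabla u)$.

\begin{lemma}\label{lem:id}
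Assume (A1)--(A4). Then $\sigma:\nabla u\ge0$ and, for $0\le t_0\le t\le T$,
\begin{equation}\label{eq:id}
\Big[\tfrac12\|\nabla u\|_2^2+(w,u)\Big]_{t_0}^t+\int_{t_0}^t\!\!\int\sigma:\nabla u=\int_{t_0}^t\|w\|_2^2+K\|\nabla u\|_2^2 .
\end{equation}
If \eqref{H} holds, then also $|\sigma|^2\le Ca\,\sigma:\nabla u$.
\end{lemma}

\begin{proof}
Testing the equation for $w$ with $u$ gives \eqref{eq:id}. We have $\sigma=\mathbb A\nabla u$, where $\mathbb A=\int_0^1D^2\tilde W(F_2+\theta\nabla u)\,d\theta$ is symmetric and nonnegative. Hence $\sigma:\nabla u\geq0$ and $|\sigma|^2\le|\mathbb A|\,\sigma:\nabla u$. Under \eqref{H}, $|\mathbb A|\le Ca$.
\end{proof}

The $H^1$ estimate of \cite{KLST} holds for every weak solution, and not only for limits of approximations.

\begin{lemma}\label{lem:H1}
Assume (A1)--(A4), and let $(v,F)$ be a weak solution with $F_0\in H^1$. Then $F\in C_w([0,T];H^1)$. With $\cD=\sum_\alpha D^2\tilde W(F)\partial_\alpha F:\partial_\alpha F$, we have, for $0\le t_0\le t\le T$,
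\begin{equation}\label{eq:H1}
\Big[\tfrac12\|\nabla F\|_2^2-(v,\dive F)\Big]_{t_0}^t+\int_{t_0}^t\!\!\int\cD\le\int_{t_0}^t\|\nabla v\|_2^2+K\|\nabla F\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq:id} to $y(t,x+he_\alpha)$ and $y(t,x)$, and divide by $h^2$. The difference quotients $D_h$ satisfy $\|D_hv\|_2\le\|\nabla v\|_2$ and
\[
|(D_hv,D_hy)|=|(v,D_{-h}D_hy)|\le\|v\|_2\|D_hF\|_2 .
\]
Taking $t_0=0$, Gr\"onwall's lemma bounds $\|D_hF(t)\|_2$ uniformly in $t$ and $h$. So $F$ is bounded, and hence weakly continuous, in $H^1$. Now let $h\to0$, use Fatou's lemma for the term containing $\sigma$, and sum over $\alpha$.
\end{proof}

A parabolic cube of size $\ell\in(0,1]$ is the product of a time interval of length $\ell^2$ and a cube of side $\ell$ in $\T^d$. Let $\langle f\rangle_Q$ denote the mean of $f$ over $Q$. For $r>1$ and a time interval $I$, put
\[
[a]_{r,I}=\sup_Q\ \ell_Q^2\,\langle a^r\mathbf 1_I\rangle_Q^{1/r},
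\]
where $Q$ runs over parabolic cubes and $\ell_Q$ is the size of $Q$. Note that
\begin{equation}\label{eq:large}
\ell_Q^2\,\langle a^r\mathbf 1_I\rangle_Q^{1/r}\le C(\ell_0)\,|I|^{1/r}\|a\|_{L^\infty L^r}\qquad\text{if }\ell_Q\ge\ell_0 .
\end{equation}
The next lemma is a parabolic form of the Fefferman-Phong inequality \cite{Fe}; see \cite{Kr} for such inequalities on $\R^{d+1}$. We include a proof for the torus.

\begin{lemma}\label{lem:FP}
Let $I=(t_0,t_1)$ with $|I|\le1$, let $a>0$ and $r>1$. Then the function $w_\sigma(t)=\int_{t_0}^te^{(t-t')\Delta}\dive\sigma(t')\,dt'$ satisfies
\[
\int_I\|w_\sigma\|_2^2\,dt\le C_r\,[a]_{r,I}\int_I\!\int\frac{|\sigma|^2}{a}\,dx\,dt .
\]
\end{lemma}

\begin{proof}
Extend $a$, $\sigma$ and $f=|\sigma|/\sqrt a$ by zero outside $I$. Let $Q$ run over the dyadic parabolic cubes of sizes $2^{-k}$, $k\ge0$. Let $Q^*$ be the union of $Q$ and its neighbours of the same size. For $0<t\le1$, the gradient of the periodic heat kernel is bounded by $C(\sqrt t+|x|)^{-d-1}$. Therefore
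\[
|w_\sigma|\le C\sum_Q\ell_Q\langle|\sigma|\rangle_{Q^*}\mathbf 1_Q\qquad\text{on }I\times\T^d.
\]
If $g\ge0$ and $Q'$ runs over one generation of subcubes of $Q$, bounded overlap gives
\begin{equation}\label{eq:overlap}
\sum_{Q'}\langle g\rangle_{Q'^*}|Q'|\le C\langle g\rangle_{Q^*}|Q| .
\end{equation}
Expand the square of the sum, apply \eqref{eq:overlap}, and sum the geometric series in $\ell_{Q'}$. With $q=2r/(2r-1)<2$, H\"older's inequality then yields
\[
\int_I\|w_\sigma\|_2^2\le C\sum_Q\ell_Q^2\langle|\sigma|\rangle_{Q^*}^2|Q|
\le C\sum_Qc_Q\langle f^q\rangle_{Q^*}^{2/q},\qquad c_Q=\ell_Q^2\langle a^r\rangle_{Q^*}^{1/r}|Q| .
\]
By Jensen's inequality and \eqref{eq:overlap}, $\sum_{Q'\subset Q}c_{Q'}\le Cc_Q\le C[a]_{r,I}|Q|$. Decomposing level sets into maximal dyadic cubes, we deduce that
\[
\sum_Qc_Q\inf_Q\Theta\le C[a]_{r,I}\iint\Theta\qquad\text{for every }\Theta\ge0 .
\]
Take $\Theta=(Mf^q)^{2/q}$, where $M$ is the parabolic maximal operator. Then $\langle f^q\rangle_{Q^*}^{2/q}\le C\inf_Q\Theta$, and $\iint\Theta\le C\iint f^2$ because $2/q>1$.
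\end{proof}

The last lemma is the key to the critical case.

\begin{lemma}\label{lem:morrey}
Let $d=3$ and $p=6$, and assume (A1)--(A4). Every weak solution satisfies
\[
\lim_{\ell\to0}\ \sup\ \ell^{-2}\int_J\!\int_{B_\ell(x_0)}|F|^6\,dx\,dt=0,
\]
where the supremum is over $x_0\in\T^3$ and intervals $J\subset(0,T)$ of length $\ell^2$.
\end{lemma}

\begin{proof}
Let $\omega^2=\sup_{|J|=\ell^2}\int_J\|v\|_{H^1}^2\,dt$. Then $\omega\to0$ as $\ell\to0$. Fix an integer $N$ and let $2^N\ell<1/2$. Constants denoted by $C$ may depend on $\|F\|_{L^\infty L^6}$, but not on $N,\ell,J,x_0$. All balls are centred at $x_0$.

Among the $N$ disjoint annuli $A=B_{2r}\setminus B_r$ with $r=2^k\ell$, $0\le k<N$, choose one for which
\begin{equation}\label{eq:pigeon}
\int_J\!\int_A|F|^6\le C\ell^2/N .
\end{equation}
Let $\zeta\in C_c^\infty(B_{2r};[0,1])$ equal $1$ on $B_r$, with $|\nabla\zeta|\le C/r$. Let $\theta\in C_c^\infty(J;[0,1])$ equal $1$ outside a subset of $J$ of measure $\ell^2/N$, with $|\theta'|\le CN\ell^{-2}$. Denote by $y_A(t)$ the mean of $y(t)$ over $A$. Testing with $\varphi=\theta\zeta(y-y_A)$ gives
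\[
\iint\theta\zeta\,S(F):F=-\iint\theta\,S(F):\big((y-y_A)\otimes\nabla\zeta\big)-\iint\nabla v:\nabla\varphi+\iint v\cdot\partial_t\varphi .
\]
By \eqref{eq:coerc} and the choice of $\theta$, the left side is at least
\[
c\int_J\!\int_{B_\ell}|F|^6-C\ell^2/N-C\ell^2r^3 .
\]
By (A3), Poincar\'e's inequality in $L^6(A)$ and \eqref{eq:pigeon}, the first term on the right is at most $C\ell^2/N+C\ell^2r^3$.

For the other two terms, H\"older's, Poincar\'e's and Sobolev's inequalities give the following bounds in $L^2(B_{2r})$:
\[
\|F\|\le Cr,\qquad\|y-y_A\|\le Cr^2,\qquad\|v\|+\|v-\partial_ty_A\|\le Cr\|v\|_{H^1}.
\]
These two terms are thus at most $Cr\ell\omega+CN\ell^{-1}r^3\omega+Cr^2\omega^2$. Since $r\le2^N\ell$, we arrive at
\[
\ell^{-2}\int_J\!\int_{B_\ell}|F|^6\le C/N+C_N(\ell^3+\omega+\omega^2).
\]
Let $\ell\to0$ and then $N\to\infty$.
\end{proof}

\section{Uniqueness and conservation of energy}\label{sec4}

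\subsection{A stability estimate}

\begin{proposition}\label{prop:stab}
Assume (A1)--(A4) and \eqref{H}, and let $r>1$. There are $\eps,C>0$, depending only on $W$ and $r$, with the following property. Let $y_1,y_2$ be weak solutions and use the notation \eqref{eq:not}. If $I=(t_0,t_1)$ satisfies $|I|\le\eps$ and $[a]_{r,I}\le\eps$, then
\begin{equation}\label{eq:stab}
\int_I(t_1-t)\|w\|_2^2\,dt\le C\Lambda,\qquad\Lambda=\|u(t_0)\|_{H^1}^2+\|w(t_0)\|_{H^{-1}}^2 .
\end{equation}
\end{proposition}

\begin{proof}
By Duhamel's formula, $w=e^{(t-t_0)\Delta}w(t_0)+w_\sigma-Kw_{\nabla u}$. Apply Lemma \ref{lem:FP} on $(t_0,t)$ to $w_\sigma$, and also to $w_{\nabla u}$ with weight $1$. Together with Lemma \ref{lem:id}, this gives, for $t\in I$,
\[
\int_{t_0}^t\|w\|_2^2\le C\Lambda+C\eps\int_{t_0}^t\!\!\int\sigma:\nabla u+C\int_{t_0}^t\|\nabla u\|_2^2 .
\]
Choose $\eps$ with $C\eps\le1/2$, and add twice this inequality to \eqref{eq:id}. We get
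\[
\tfrac12\|\nabla u(t)\|_2^2+\tfrac12\frac d{dt}\|u(t)\|_2^2+\int_{t_0}^t\|w\|_2^2\le C\Lambda+C\int_{t_0}^t\|\nabla u\|_2^2 .
\]
Integrate over $t\in I$. For small $|I|$, the last term is absorbed by the first, and \eqref{eq:stab} follows.
\end{proof}

\subsection{Proof of Theorem \ref{teo:uni}}
\emph{Step 1: Uniqueness.} We claim that, for a suitable $r>1$ and any two weak solutions,
\begin{equation}\label{eq:small}
\sup_{I\subset(0,T),\ |I|\le\tau}[a]_{r,I}\to0\qquad\text{as }\tau\to0 .
\end{equation}
If $s<2p/d$, choose $r>d/2$ with $rs\le p$. Then $a\in L^\infty L^r$, and a cube of size $\ell$ contributes at most $C\ell^{2-d/r}$. If $(d,p,s)=(3,6,4)$, choose $r=3/2$. Again $a\in L^\infty L^r$, and a cube $Q$ of size $\ell$ contributes $(\ell^{-2}\iint_Qa^{3/2}\mathbf 1_I)^{2/3}$. By Lemma \ref{lem:morrey}, this tends to zero with $\ell$, uniformly in $Q$ and $I$. In both cases \eqref{eq:large} handles the remaining cubes, and the claim follows.

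Uniqueness is obtained by applying Proposition \ref{prop:stab} on finitely many consecutive intervals.

\emph{Step 2: Regularity in time.} Write $\delta_hf(t)=f(t+h)-f(t)$. We show that, for every compact $I'\subset(0,T)$,
\begin{equation}\label{eq:half}
\int_{I'}\|\delta_hv\|_2^2\,dt=o(|h|).
\end{equation}
It is enough to take $h>0$. For the pair $y(\cdot+h)$, $y$, the convergence in \eqref{eq:small} is uniform in $h$. So \eqref{eq:stab} holds on all intervals $(t_0,t_0+\tau)\subset(0,T-h)$, for a small fixed $\tau$. Integrating it in $t_0$, we find
\[
\int_{I'}\|\delta_hv\|_2^2\le C\int_0^{T-h}\|\delta_hy\|_{H^1}^2+\|\delta_hv\|_{H^{-1}}^2 .
\]
The first term on the right is $O(h^2)$. Since $L^1\subset H^{-2}$, the equation gives $\partial_tv\in L^\infty H^{-3}$. Hence
\[
\|\delta_hv\|_{H^{-1}}^2\le\|\delta_hv\|_{H^{-3}}\|\delta_hv\|_{H^1}\le Ch\|\delta_hv\|_{H^1}.
\]
Translations are continuous in $L^2H^1$, so \eqref{eq:half} follows.

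\emph{Step 3: Conservation of energy.} Test the equation with $\theta\,\delta_hy/h$, where $0\le\theta\in C_c^\infty(0,T)$, and use
\[
v\cdot\delta_hv=\tfrac12\delta_h|v|^2-\tfrac12|\delta_hv|^2,\qquad S(F):\delta_hF\le\delta_hW(F)+\tfrac K2|\delta_hF|^2 .
\]
For $h>0$ we obtain
\[
0\le\iint\frac\theta h\Big(\delta_hW(F)-\tfrac12\delta_h|v|^2+\nabla v:\delta_hF+\tfrac12|\delta_hv|^2+\tfrac K2|\delta_hF|^2\Big)-\theta'\,v\cdot\frac{\delta_hy}h .
\]
For $h<0$ the inequality is reversed. By \eqref{eq:half} and $\partial_tF\in L^2L^2$, the right side tends to $\int\theta\|\nabla v\|_2^2-\theta'E\,dt$ as $h\to0$ from either side. This limit therefore vanishes. So $e(t)=E(t)+\int_0^t\|\nabla v\|_2^2$ equals a constant $e_*$ almost everywhere.

Both $\|v(t)\|_2$ and $\int W(F(t))$ are lower semicontinuous in $t$, the latter by Fatou's lemma. Thus $e(t_0)\le e_*$ for every $t_0$. On the other hand, by uniqueness, our solution agrees after time $t_0$ with a solution satisfying \eqref{eq:ineq} from time $t_0$. Hence $e_*\le e(t_0)$. (For $t_0=T$, work on a longer interval.) This proves \eqref{eq:energy}.

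The two lower semicontinuous parts of $E$ have a continuous sum, so each is continuous. It follows that $v\in C([0,T];L^2)$ and, by Scheff\'e's lemma, $W(F)\in C([0,T];L^1)$. Then (A2) and Vitali's theorem give $F\in C([0,T];L^p)$. \qed

\subsection{Proof of Theorem \ref{teo:uniH1}}
By Lemma \ref{lem:H1}, every weak solution has $F\in L^\infty H^1$. If $d=2$, then $a\in L^\infty L^2$ for any $s$, and Step 1 above applies with $r=2$.

Let $d=3$. We may take $s=4$, and then $p\le6$. The case $p=6$ is contained in Theorem \ref{teo:uni}, so let $p<6$. Since $F\in L^\infty L^6$, we have $S(F)\in L^\infty L^q$ for some $q\in(6/5,2]$. The norm of $e^{t\Delta}\dive$ from $L^q$ to $L^2$ is $O(t^{1/4-3/(2q)})$, which is integrable at $t=0$. Hence $v\in C([0,T];L^2)$, and $(v,\dive F)$ is continuous in time. Now \eqref{eq:H1} gives
\[
\limsup_{t\downarrow t_0}\|\nabla F(t)\|_2\le\|\nabla F(t_0)\|_2\qquad\text{for every }t_0<T.
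\]
Therefore $F$ is right-continuous in $H^1$, and so in $L^6$.

Let $[0,t_0]$ be the largest interval on which two given solutions agree, and suppose that $t_0<T$. Given $\delta>0$, right-continuity provides $\ell_0>0$ such that, for $t>t_0$ close to $t_0$, the integral of $a(t)^{3/2}$ over any cube of side at most $\ell_0$ is below $\delta$. With \eqref{eq:large}, this shows that $[a]_{3/2,(t_0,t_1)}\to0$ as $t_1\downarrow t_0$. By Proposition \ref{prop:stab} the solutions agree beyond $t_0$, which is a contradiction. \qed

\section{Non-uniqueness in three dimensions}\label{sec5}

In this section $d=3$, the exponents $p,s$ are as in Theorem \ref{teo:non}, and
\[
\gamma=2/s\in(0,\tfrac12),\qquad\text{so that}\quad\gamma p\le2+2\gamma<3 .
\]
We split $F=(P,U)$, where $P\in\R^{2\times3}$ consists of the first two rows and $U\in\R^3$ is the third. We write
\[
z=(t,x),\qquad\rho(z)=(t+|x|^2)^{1/2},\qquad\lambda_jz=(4^{-j}t,2^{-j}x),
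\]
and we identify $\T^3$ with $[-\frac12,\frac12]^3$. Two parameters are chosen last: a small $\kappa>0$, and then a large integer $j_0$. We put $T_0=2\cdot4^{-j_0}$. Until the last subsection, constants do not depend on $\kappa$ or $j_0$.

\subsection{The background flow}
On $\R^3$, let
\[
\bar y(x)=\Big(\frac{|x|^{1-\gamma}}{1-\gamma},\ x_2|x|^{-\gamma}\Big),\qquad\Psi(t,\cdot)=e^{t\Delta}\nabla\bar y .
\]
The map $\Psi$ is continuous on $\Omega=([0,\infty)\times\R^3)\setminus\{0\}$ and smooth for $t>0$. It satisfies $\Psi\circ\lambda_j=2^{j\gamma}\Psi$ for all real $j$. Near one point, its value determines both time and position.

\begin{lemma}\label{lem:clock}
We have $c\rho^{-\gamma}\le|\Psi|\le C\rho^{-\gamma}$. There are a point $z_*=(1,x_*)$ with $x_*=\xi_*e_1\ne0$, an open ball $V\subset\R^{2\times3}$ centred at $\Psi(z_*)$, and a smooth map $Z:V\to\R^4$, such that $Z(\Psi(z))=z$ whenever $z\in\Omega$ and $\Psi(z)\in V$.
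\end{lemma}

\begin{proof}
For $0<\beta<2$ we have $|x|^{-\beta}=c_\beta\int_0^\infty\theta^{-1-\beta/2}e^{-|x|^2/4\theta}d\theta$ with $c_\beta>0$. Hence $e^{t\Delta}(x_i|x|^{-\beta})=x_ik_\beta(t,|x|)$, where
\[
k_\beta(t,r)=c_\beta\int_0^\infty\theta^{-1-\beta/2}\Big(\frac\theta{\theta+t}\Big)^{5/2}e^{-r^2/4(\theta+t)}\,d\theta>0 .
\]
The rows of $\Psi$ are
\[
\Psi^1=k_{1+\gamma}\,x,\qquad\Psi^2=k_\gamma e_2+x_2\,\partial_rk_\gamma\,\frac x{|x|}.
\]
They never vanish together, so the first claim follows by homogeneity.

The quotient $|\Psi^1|/k_\gamma$ equals $R(|x|/\sqrt t)$, where $R(\xi)=\xi k_{1+\gamma}(1,\xi)/k_\gamma(1,\xi)$. The function $R$ is smooth on $[0,\infty)$ and positive on $(0,\infty)$, with $R(0)=0$, $R'(0)>0$ and $R(\infty)=1$. So for small $\xi_*>0$ we have $R'(\xi_*)>0$, and $R$ takes the value $R(\xi_*)$ at no other point of $[0,\infty]$.

Suppose that $\Psi(z)=\Psi(z_*)$. The first row shows that $x/|x|=e_1$, and then the second row determines $k_\gamma$. The quotient gives $|x|/\sqrt t=\xi_*$, and $k_\gamma=t^{-\gamma/2}k_\gamma(1,\xi_*)$ gives $t=1$. Thus $z=z_*$.

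The same steps define a smooth left inverse near $z_*$. For $P$ close to $\Psi(z_*)$, with rows $P^1,P^2$, set
\[
n=\frac{P^1}{|P^1|},\quad k=\frac{P^2\cdot(e_2-n_2n)}{1-n_2^2},\quad\xi=R^{-1}\Big(\frac{|P^1|}k\Big),\quad t=\Big(\frac{k_\gamma(1,\xi)}k\Big)^{2/\gamma},
\]
and let $Z(P)=(t,\sqrt t\,\xi n)$. Finally, the first claim and compactness show that $\Psi^{-1}(V)$ shrinks to $z_*$ as the radius of $V$ tends to zero.
\end{proof}

We shrink $V$ so that $0\notin\overline V$ and the sets $2^{j\gamma}V$, $j\in\mathbb Z$, are disjoint. We fix $\chi\in C_c^\infty(V;[0,1])$ equal to $1$ near $\Psi(z_*)$.

To pass to the torus, fix $\zeta\in C_c^\infty(B_{1/4})$ equal to $1$ near the origin, and let $\Phi(t,\cdot)=e^{t\Delta}\nabla(\zeta\bar y)$ on $\T^3$. The periodic extension of $\nabla(\zeta\bar y)$ differs from $\nabla\bar y$ by a function that is smooth in $(-1,1)^3$ and uniformly locally integrable on $\R^3$. Therefore
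\begin{equation}\label{eq:PhiPsi}
|\Phi-\Psi|+|\nabla(\Phi-\Psi)|\le C_0\qquad\text{on }(0,1]\times[-\tfrac12,\tfrac12]^3 .
\end{equation}

\subsection{The pulses}
For $0<\tau\le\eta<1/8$, define
\[
\cO=\{|t-1|<2\tau,\ |x-x_*|<2\eta\},\qquad g(t,x)=\phi_1\Big(\frac{t-1}\tau\Big)\phi_2(x).
\]
Here $\phi_1\in C_c^\infty(-1,1)$ and $\phi_2\in C_c^\infty(B_\eta(x_*))$ are nonnegative with integral $1$. The $j$th pulse is $g_j=4^{-j}g\circ\lambda_j^{-1}$. It is supported in $\cO_j=\lambda_j\cO$, and these boxes occupy disjoint time intervals. On the torus, let
\[
\bar g=\sum_{j\ge j_0}g_j,\qquad U^0=-\cL(\bar g\,e_1).
\]
By \eqref{eq:mild}, $U^0$ is the strain that the stress $\bar g\,e_1$ produces from zero data.

\begin{lemma}\label{lem:sign}
There are $\eta,\tau,c_1>0$ such that $\chi\circ\Psi=1$ on $\cO$ and, for all large $j_0$,
\[
U^0_1\ge c_116^{-j}\quad\text{on }\cO_j,\qquad j\ge j_0 .
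\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the heat kernel of $\R^3$, and set $\Xi(t,x)=\int_0^t\partial_1^2\Gamma(r,x)\,dr$ for $x\neq0$. On the $x_1$-axis we have $\partial_2^2\Gamma=\partial_3^2\Gamma=-\Gamma/2r$, so $\partial_1^2\Gamma=\partial_r\Gamma+\Gamma/r$. Hence, on that axis,
\[
\Xi(t,x)=\Gamma(t,x)+\int_0^t\Gamma(r,x)\,\frac{dr}r>0 .
\]
Let $z\in\cO$ and $z'\in\cO_i$ with $i\ge1$. Then $z-z'$ lies within $C\eta$ of the compact set $\{(t,\theta x_*):\frac34\le t\le1,\ \frac12\le\theta\le1\}$. We may therefore fix $\eta$ so small that $\Xi(z-z')\ge2c_0>0$ for all such pairs, and that $\chi\circ\Psi=1$ on $\cO$.

We have $\Xi\circ\lambda_j=8^j\Xi$. The corresponding periodic kernel $\Xi_\T$ differs from $\Xi$ by a bounded function for $t\le1$, $|x|\le\frac12$. Thus, for large $j$,
\[
\Xi_\T(z-z')\ge8^jc_0\qquad\text{if }z\in\cO_j,\ z'\in\cO_i,\ i>j .
\]

Now let $z\in\cO_j$. By \eqref{eq:L},
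\[
U_1^0(z)=\sum_{i\geq j_0}\int_0^t\!\!\int_0^{t-t'}\big(\partial_1^2e^{r\Delta}g_i(t')\big)(x)\,dr\,dt' .
\]
The pulses with $i<j$ have not yet begun. Each pulse with $i>j$ contributes $\int\Xi_\T(z-z')g_i(z')\,dz'\ge0$. Since $\iint g_{j+1}=2^{-7(j+1)}\tau$, the pulse $g_{j+1}$ contributes at least $2^{-7}c_0\tau16^{-j}$.

In the term $i=j$, both $t'$ and $r$ range over intervals of length at most $3\tau4^{-j}$. Moreover $\|\partial_1^2g_j\|_\infty=\|\phi_1\|_\infty\|\partial_1^2\phi_2\|_\infty$. This term is therefore at most $C_\eta\tau^216^{-j}$ in absolute value. It suffices to take $\tau$ small.
\end{proof}

We now express the pulses as functions of the background. Define
\[
b=\chi\cdot(g\circ Z),\qquad b_j(P)=4^{-j}b(2^{-j\gamma}P),\qquad B=\sum_{j\ge j_0}b_j .
\]
The $b_j$ are smooth and nonnegative, their supports are disjoint, and
\begin{equation}\label{eq:bj}
|D^kb_j|\le C_k4^{-j}2^{-jk\gamma}.
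\end{equation}
By Lemma \ref{lem:clock}, $b_j\circ\Psi=g_j$ on $\Omega$, and $\Psi^{-1}(\supp b)\subset\supp g\subset\cO$.

The function $\dist(\Psi,\supp b)/(1+\rho^{-\gamma})$ is therefore positive and continuous on $\Omega\setminus\cO$. It has positive lower limits as $\rho\to0$ and as $\rho\to\infty$. So it is bounded below by some $2\eps_0>0$. After rescaling,
\[
\dist(\Psi(z),\supp b_j)\ge2\eps_0\big(2^{j\gamma}+\rho(z)^{-\gamma}\big)\qquad\text{for }z\notin\cO_j .
\]
Take $j_0$ so large that $\eps_02^{j_0\gamma}\ge C_0$. By \eqref{eq:PhiPsi}, for $j\ge j_0$ and $z\in(0,T_0]\times\T^3$,
\begin{equation}\label{eq:loc}
|P-\Phi(z)|\le\eps_0\rho(z)^{-\gamma}\ \text{ and }\ P\in\supp b_j\quad\Longrightarrow\quad z\in\cO_j .
\end{equation}

\subsection{Weighted estimates}
Let $X_\beta$ and $Y_n$ be the Banach spaces of continuous functions on $(0,T_0]\times\T^3$ with the norms
\begin{align*}
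\|f\|_{X_\beta}&=\sup_t\big(\|\rho^\beta f(t)\|_\infty+t^{1/4+\beta/2}\|\nabla f(t)\|_6\big),\\
\|f\|_{Y_n}&=\sup_tt^{-n}\big(\|f(t)\|_\infty+t^{1/4}\|\nabla f(t)\|_6\big).
\end{align*}
We use two standard bounds for the heat semigroup on $\T^3$, valid for $0<r\le1$. The first is
\begin{equation}\label{eq:heat1}
\|\nabla^2e^{r\Delta}f\|_\infty\le Cr^{-3/4}\|\nabla f\|_6 .
\end{equation}
The second states that, for $0\le t\le1$, $0\le\beta<3$ and $k\le2$,
\begin{equation}\label{eq:heat2}
|f|\le\rho(t,\cdot)^{-\beta}\quad\Longrightarrow\quad|\nabla^ke^{r\Delta}f|\le Cr^{-k/2}\rho(t+r,\cdot)^{-\beta}.
\end{equation}
Also, $\|\rho(t,\cdot)^{-\beta}\|_q\le Ct^{3/(2q)-\beta/2}$ when $\beta q>3$. In particular $\|\Phi\|_{X_\gamma}\le C$.

The operator $\cL$ does not smooth in space, so a singularity of $F$ would in general persist. To prevent this for $P$, we leave its initial value free and use the operator
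\[
\cN G(t)=\int_t^{T_0}\Q G(t')\,dt'+\int_0^te^{(t-t')\Delta}\Q G(t')\,dt'=\int_0^{T_0}\Q G\,dt'-\cL G(t).
\]

\begin{lemma}\label{lem:lin}
We have $\|\cL G\|_{Y_2}\le C\|G\|_{Y_1}$ and $\|\cN G\|_{X_\gamma}\le C\|G\|_{X_{2+\gamma}}$.
\end{lemma}

\begin{proof}
The two formulas in \eqref{eq:L}, with \eqref{eq:heat1}, give
\[
\|\nabla\cL G(t)\|_6+t^{-1/4}\|\cL G(t)\|_\infty\le C\int_0^t\|\nabla G\|_6\,dt' .
\]
This proves the first bound.

Let $\|G\|_{X_{2+\gamma}}=1$ and write $\Q G=-\int_0^\infty\nabla\dive e^{r\Delta}G\,dr$. Fix $(t,x)$ and put $r_1=t(t/\rho^2)^{4+2\gamma}$. We split the integral into three ranges.
\begin{itemize}
\item By \eqref{eq:heat1}, the range $r<r_1$ contributes at most $Cr_1^{1/4}t^{-5/4-\gamma/2}=C\rho^{-2-\gamma}$.
\item By \eqref{eq:heat2}, the range $r_1<r<1$ contributes at most $C\rho^{-2-\gamma}(1+\log(\rho^2/t))$.
\item The range $r>1$ contributes at most $C\|G(t)\|_1\le C$.
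\end{itemize}
Hence $|\Q G|\le Ct^{-\gamma/2}\rho^{-2}$. Using \eqref{eq:heat2} once more,
\[
|\cN G(t,x)|\le C\int_t^\infty\frac{t'^{-\gamma/2}}{t'+|x|^2}\,dt'+C\rho^{-2}\int_0^tt'^{-\gamma/2}\,dt'\le C\rho^{-\gamma}.
\]
For the gradient, use the boundedness of $\Q$ on $L^6$ when $t'>t/2$, and \eqref{eq:heat2} when $t'<t/2$. This gives
\[
\|\nabla\cN G(t)\|_6\le C\int_{t/2}^\infty t'^{-5/4-\gamma/2}\,dt'+Ct^{-1/2}\|\rho(t,\cdot)^{-2}\|_6\int_0^{t/2}t'^{-\gamma/2}\,dt'\le Ct^{-1/4-\gamma/2}.\qedhere
\]
\end{proof}

\subsection{An auxiliary problem}
Let $W_0(F)=\frac1p(1+|F|^2)^{p/2}$, so that $DW_0=\mu(F)F$ with $\mu(F)=(1+|F|^2)^{(p-2)/2}$. We first solve the equation with the auxiliary energy $\kappa W_0(F)+B(P)U_1$. Its stress is $G=(G',G'')$, where
\begin{equation}\label{eq:G}
G'=\kappa\mu(F)P+U_1\,DB(P),\qquad G''=\kappa\mu(F)U+B(P)e_1 .
\end{equation}

\begin{proposition}\label{prop:fix}
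If $\kappa$ and $T_0$ are small enough, there is $(P,U)\in X_\gamma\times Y_2$ with
\begin{equation}\label{eq:fix}
P=\Phi+\cN G',\qquad U=-\cL G'' .
\end{equation}
For $j\ge j_0$, it satisfies $P(z)\in\supp b_j$ only if $z\in\cO_j$, and
\begin{equation}\label{eq:pos}
\tfrac12c_116^{-j}\le U_1\le\tfrac12\qquad\text{on }\cO_j .
\end{equation}
\end{proposition}

\begin{proof}
Let $\|P-\Phi\|_{X_\gamma}\le\eps_0$. By \eqref{eq:loc}, at each time $t$ at most one term of $B(P(t))$ is nonzero. Its index is determined by $t$, and $4^{-j}$ is comparable to $t$. By \eqref{eq:bj}, the $k$th derivatives of this $b_j$ are $O(t^{1+k\gamma/2})$. The chain rule then shows that $P\mapsto B(P)$ and $P\mapsto DB(P)$ are bounded and Lipschitz from this ball of $X_\gamma$ into $Y_1$. Since $b_j\circ\Psi=g_j$, the same computation and \eqref{eq:PhiPsi} give
\begin{equation}\label{eq:Bg}
\|B(\Phi)-\bar g\|_{Y_1}\le CT_0^{\gamma/2}.
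\end{equation}
Let $C_1$ bound both the $Y_2$ norm and the Lipschitz constant of $P\mapsto\cL(B(P)e_1)$. We work in the closed set
\[
\mathcal B=\{(P,U):\ \|P-\Phi\|_{X_\gamma}\le\eps_0,\ \|U\|_{Y_2}\le C_1+1\}.
\]

Since $Y_2\subset X_\gamma$, on $\mathcal B$ we have $\|F\|_{X_\gamma}\le C$. Because $p-2\le s=2/\gamma$,
\[
|D^k\mu(F)|\le C(1+|F|)^{s-k}\le C\rho^{-2+k\gamma},\qquad k=0,1,2 .
\]
Thus $(P,U)\mapsto\mu(F)$ is bounded and Lipschitz from $\mathcal B$ into $X_2$. Multiplication is bounded as a map
\[
X_2\times X_\gamma\to X_{2+\gamma},\qquad X_2\times Y_2\to Y_1,\qquad Y_1\times Y_2\to Y_3,
\]
and $\|f\|_{X_{2+\gamma}}\le CT_0\|f\|_{Y_3}$. By Lemma \ref{lem:lin}, the two maps
\[
(P,U)\mapsto\cN G'\in X_\gamma,\qquad(P,U)\mapsto\cL(\kappa\mu(F)U)\in Y_2
\]
have size and Lipschitz constant at most $C(\kappa+T_0)$ on $\mathcal B$.

Consequently, for small $\kappa+T_0$, the right sides of \eqref{eq:fix} map $\mathcal B$ into itself. They define a contraction for the norm $\|P\|_{X_\gamma}+(2C_1)^{-1}\|U\|_{Y_2}$. The fixed point has $\|P-\Phi\|_{X_\gamma}\le C(\kappa+T_0)$. With \eqref{eq:Bg}, this gives
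\[
\|U-U^0\|_{Y_2}\le C(\kappa+T_0^{\gamma/2}).
\]
On $\cO_j$ we have $t^2\le4\cdot16^{-j}$, so the lower bound in \eqref{eq:pos} follows from Lemma \ref{lem:sign}. The upper bound follows from $|U|\le(C_1+1)T_0^2$, and the statement about supports is \eqref{eq:loc}.
\end{proof}

\subsection{Proof of Theorem \ref{teo:non}}
Fix $\kappa$ as in Proposition \ref{prop:fix}, and let $F=(P,U)$ be the solution found there. We are still free to enlarge $j_0$.

\emph{Step 1: The stored energy.} By \eqref{eq:pos}, $U_1$ is positive wherever the term $B(P)U_1$ is active. We may therefore replace $U_1$ in this term by a smoothed version of $|U_1|$.

Let $\psi$ be smooth, even and convex, with $\psi(\theta)=|\theta|$ for $|\theta|\ge1$. Let $\psi_*\in C_c^\infty((-2,2);[0,1])$ be even and equal to $1$ on $[-1,1]$. With $\eps_j=\frac14c_116^{-j}$, set $\psi_j(\theta)=\eps_j\psi(\theta/\eps_j)\psi_*(\theta)$. Then
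\[
0\le\psi_j\le C,\qquad|\psi_j'|\le C,\qquad-C\le\psi_j''\le C16^j .
\]
For an arbitrary matrix $F=(P,U)$, define
\[
W(F)=\kappa W_0(F)+\sum_{j\ge j_0}b_j(P)\psi_j(U_1).
\]
The sum is locally finite, so $W$ is smooth. It is also even in $U$. The sum is nonnegative and bounded together with its gradient, which gives (A2) and (A3).

By \eqref{eq:bj} and $b_j\ge0$, the Hessian of the $j$th term lies between $-C4^{-j}\mathbb I$ and $C4^j\mathbb I$, with $C$ independent of $j_0$. The terms have disjoint supports, and on the $j$th support $|P|^s\ge c4^j$. Moreover $D^2W_0\ge\mu(F)\mathbb I\ge\mathbb I$. We fix $j_0$ so large that $C4^{-j_0}\le\kappa/2$. Then \eqref{eq:twosided} holds, and in particular (A4).

Along the solution, whenever $P(z)\in\supp b_j$, we have $\psi_j(U_1)=U_1$ and $\psi_j'(U_1)=1$ by \eqref{eq:pos}. Comparing with \eqref{eq:G}, we conclude that
\[
DW(F)=G\qquad\text{on }(0,T_0]\times\T^3 .
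\]

\emph{Step 2: The first solution.} Since $F\in X_\gamma$ and $G\in X_{2+\gamma}$, and since $|D^2W(F)|\le C\rho^{-2}$, we have
\[
\|G(t)\|_2\le Ct^{-1/4-\gamma/2},\qquad\|\nabla G(t)\|_2\le C\|\rho^{-2}\|_3\|\nabla F\|_6\le Ct^{-3/4-\gamma/2}.
\]
As $\gamma<1/2$, this gives $G\in L^2(0,T_0;L^2)\cap L^1(0,T_0;H^1)$. For the same reason, $\zeta\bar y\in H^2$. Define
\[
v_0=\big(\Delta(\zeta\bar y),\,0\big)\in L^2,\qquad F_0=\Big(\nabla(\zeta\bar y)+\int_0^{T_0}\Q G'\,dt,\ 0\Big)\in H^1 .
\]
Then $F_0$ is the gradient of a periodic map, and \eqref{eq:fix} is exactly \eqref{eq:mild} with these data. In particular $F\in C([0,T_0];H^1)$. The bound $|F|\le C|x|^{-\gamma}$ and $\gamma p<3$ show that also $F\in C([0,T_0];L^p)$.

Let $v$ solve $\partial_tv-\Delta v=\dive G$ with $v(0)=v_0$. Then $v\in C([0,T_0];L^2)\cap L^2(0,T_0;H^1)$ and $\partial_tF=\nabla v$. So $(v,F)$ is a weak solution for the energy $W$ on $[0,T_0]$. Because $S(F)=G\in L^2L^2$, the equation may be tested with $v$, and $\partial_tW(F)=G:\nabla v$ is integrable. This yields \eqref{eq:energy}.

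For $T>T_0$, continue the solution from time $T_0$ by the existence theorem. Then \eqref{eq:ineq} holds on $[0,T]$. Lemma \ref{lem:H1} and \eqref{eq:twosided} give \eqref{eq:class}.

\emph{Step 3: The second solution.} Since $W$ is even in $U$, the map $(y^1,y^2,-y^3)$ is also a weak solution, with the same properties. The third components of $v_0$ and $F_0$ vanish, so it has the same data. By \eqref{eq:pos} the two solutions differ on every $\cO_j$ with $j\geq j_0$, and hence on every interval $(0,T)$. \qed

\section{Global regularity}\label{sec6}

We use the Brezis-Wainger inequality \cite{BW}, in the form
\begin{equation}\label{eq:BW}
\|f\|_\infty^2\le C\big(1+\|f\|_{H^1}^2\big)\log\big(e+\|f\|_{W^{1,4}}\big),\qquad f\in W^{1,4}(\T^2).
\end{equation}
We apply it to a function of the stress, which is controlled by the dissipation $\cD$ even where $D^2\tilde W$ degenerates.

\begin{proof}[Proof of Theorem \ref{teo:reg}]
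Since $s<p$, the weak solution on $[0,T]$ is unique by Theorem \ref{teo:uni}. Set
\[
\Theta=\big(1+|\tilde S(F)|^2\big)^{1/4}.
\]
By \eqref{eq:coerc}, $\Theta^2\ge c(1+|F|^{p-1})$. As $s\le p-1$, it follows that
\begin{equation}\label{eq:Theta}
|D^2W(F)|+|D^2\tilde W(F)|\le C\Theta^2 .
\end{equation}
Since $D^2\tilde W\ge0$, we deduce that
\[
|\nabla\Theta|^2\le\Theta^{-2}|\nabla\tilde S(F)|^2\le\Theta^{-2}|D^2\tilde W(F)|\,\cD\le C\cD .
\]
Also $\|\Theta\|_2\le C$ by (A3). Lemma \ref{lem:H1} therefore gives $1+\|\Theta\|_{H^1}^2\in L^1(0,T)$.

Next, $S\in C^m$, so Moser's inequality gives
\begin{equation}\label{eq:moser}
\|S(F)\|_{H^m}\le C(\|F\|_\infty)\big(1+\|F\|_{H^m}\big).
\end{equation}
Hence, for small $\tau$, the right side of \eqref{eq:mild} with $G=S(F)$ preserves a ball of $L^\infty(0,\tau;H^m)$. It is a contraction there for the metric of $L^\infty(0,\tau;L^2)$. The energy estimate for the heat equation bounds $v$ in $H^m$ in terms of $v_0$ and $\|S(F)\|_{L^2H^m}$. We obtain a local $H^m$ solution, whose lifespan depends only on the $H^m$ norms of the data, and it coincides with the weak solution. It remains to bound $\|F\|_{H^m}$ uniformly on any subinterval $[0,T_*)$ of $[0,T]$ on which this solution exists.

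Let $N(t)=e+\|F(t)\|_{W^{1,4}}$. By (A3) and \eqref{eq:Theta}, $\|\Theta\|_{W^{1,4}}\le CN^p$. Since $F$ has zero mean, \eqref{eq:mild}, \eqref{eq:Theta} and \eqref{eq:BW} give
\[
N(t)\le C+C\int_0^t\|\Theta\|_\infty^2N\,dt'\le C+C\int_0^t\big(1+\|\Theta\|_{H^1}^2\big)N\log N\,dt' .
\]
The logarithmic Gr\"onwall inequality bounds $N$, and hence $\|F\|_\infty$, on $[0,T_*)$. By \eqref{eq:mild} and \eqref{eq:moser}, we then have
\[
\|F(t)\|_{H^m}\le C+C\int_0^t\|F\|_{H^m}\,dt' .
\]
A last application of Gr\"onwall's lemma completes the proof.
\end{proof}

\end{document}
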